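\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\qb}[3][q]{\genfrac{[}{]}{0pt}{}{#2}{#3}_{#1}}
\newcommand{\net}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathsf u}
\newcommand{\vv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\DeclareMathOperator{\CSF}{CSF}
\DeclareMathOperator{\POP}{POP}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\quinv}{quinv}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\bcomp}{boxcomp}
\DeclareMathOperator{\rsort}{rsort}
\DeclareMathOperator{\dsplice}{dsplice}
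\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[Monomial expansions in nonexceptional types]{Monomial expansions for $q$-Whittaker polynomials of all nonexceptional affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Ratheesh and Viswanath matched the inv, quinv and fermionic expansions of the type $A$ $q$-Whittaker polynomials by bijections that respect projection and branching and differ by box complementation. We extend their theorem to every nonexceptional affine type and every dominant weight, spin weights included. In particular, we obtain subtraction-free fermionic formulas for the graded weight multiplicities of all local Weyl modules of the orthogonal current algebras.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ be a dominant weight. The $q$-Whittaker polynomial $W_\lambda$ is the value at $t=0$ of the Macdonald polynomial attached to $\lambda$ and an affine root system. In the untwisted types it is the graded character of the local Weyl module of highest weight $\lambda$ \cite{CI}.

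In type $A$, one can expand $W_\lambda$ over column strict fillings, using either of the statistics {\em inv} and {\em quinv}. One can also expand it over the partition overlaid patterns of \cite{RRV}, which encode the {\em fermionic formula}, a sum of products of $q$-binomials. The main theorem of Bhattacharya-Ratheesh-Viswanath \cite{BRV,BRVfull} gives weight-preserving bijections between these models that respect projection and branching. A related bijection with rigged configurations is due to Schilling \cite{Sch}. Later work treats the modified Hall-Littlewood polynomials \cite{Rat} and the modified Macdonald polynomials \cite{JL1,JL2}, still in type $A$.

In other types, $W_\lambda$ has a positive expansion over quantum alcove paths \cite{LNSSS}, and the $X=M$ theorem \cite{OSS} gives fermionic formulas for graded multiplicities of irreducible characters. Less is known about fermionic formulas for the monomial coefficients. In type $C$, Makedonskyi \cite{Mak} proved one, Ravinder \cite{Rav} introduced overlaid patterns, and Nteka \cite{Nt} studied the corresponding sum over symplectic patterns. In type $D$, Nakajima \cite{Nak} expressed $t$-analogs of $q$-characters as sums over tableaux, with a statistic on pairs of columns. There is also a branching rule for Koornwinder polynomials at $t=0$ \cite{vDE}. However, in types $B$ and $D$ the coefficients of branching to rank $n-1$ do not lie in $\mathbb N[q]$ (see \S\ref{sec:end}), so the type $A$ recursion has no direct positive analog there.

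In this article we prove the theorem of \cite{BRV} in all nonexceptional affine types (Theorem~\ref{thm:main}). We regard a column as a path in a network and a pattern as a flow. The construction of \cite{BRV}, whose lattice path form appears in \cite{BRVfull}, then works in any network. The main task is to find networks, and quadratic corrections to the $q$-weight, whose generating functions are the $W_\lambda$. To our knowledge the resulting formulas are new in types $B_n^{(1)}$ and $D_n^{(1)}$ and in the twisted types. We do not treat the exceptional types.

\section{The polynomials $W_\lambda$}
Let $0<q<1$ and write $(z)_k=(z;q)_k$. An exponent $\pm$ on a variable indicates a product over both signs, and $\one(\cdot)$ is the indicator of a statement. In type $A_{n-1}^{(1)}$, $W_\lambda$ is the usual $q$-Whittaker polynomial in $x_1,\dots,x_n$. In the other types we take $n\ge2$ ($n\ge 3$ for $D_n^{(1)}$) and set
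\[\Delta=\prod_{i<j}(x_i^{\pm}x_j^{\pm})_\infty\prod_i\delta(x_i^{\pm}),\]
with $\delta$ and the finite root system $R$ as follows.
\[\begin{array}{l|c|l|l}
\text{type}&R&\delta(x)&(a,b,c)\\ \hline
B_n^{(1)}&B_n&(x;q)_\infty&(q^{1/2},-q^{1/2},-1)\\
C_n^{(1)}&C_n&(x^2;q)_\infty&(0,0,0)\\
D_n^{(1)}&D_n&1&\\
A_{2n-1}^{(2)}&C_n&(x^2;q^2)_\infty&(q^{1/2},-q^{1/2},0)\\
A_{2n}^{(2)}&C_n&(x^2;q^2)_\infty(q^{1/2}x;q)_\infty&(0,0,-q^{1/2})\\
A_{2n}^{(2)\dagger}&B_n&(x;q)_\infty(qx^2;q^2)_\infty&(0,0,-1)\\
D_{n+1}^{(2)}&B_n&(x;q^{1/2})_\infty&(-q^{1/2},0,-1)
\end{array}\]
The last column gives the parameters for which
\begin{equation}\label{eq:abc}
\delta(x)=\frac{(x^2)_\infty}{(ax)_\infty(bx)_\infty(cx)_\infty}.
\end{equation}
The $W_\lambda$, for $\lambda$ dominant for $R$, are the unique Weyl group invariant polynomials of the form $x^\lambda+(\text{lexicographically smaller terms})$ that are orthogonal for the constant term pairing $\CT\big(f(x)g(x^{-1})\Delta\big)$.

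We write $\eps_i$ for the unit vectors, $\alpha_i$ for the simple roots and $\omega_i$ for the fundamental weights. For $R=D_n$ we take $\omega_n=(\frac12,\dots,\frac12)$ and $\omega_{n-1}=\omega_n-\eps_n$. From now on, ``type $D$'' means $D_n^{(1)}$.

\section{Fermionic formula for $W_\lambda$}
\subsection{Networks}
A {\em network} is a finite acyclic directed graph with a distinguished sink, in which at most two edges leave each vertex. A vertex $p$ with two outgoing edges is a {\em fork}. These edges are labelled $0$ and $1$. A fork has a {\em degree} $d_p$, which is $1$ unless stated otherwise.

Our networks are strings of {\em blocks}, read from left to right. A block has input and output vertices indexed by their {\em heights} $h\le n$, and its outputs are the inputs of the next block. All vertices of height $0$ are identified with the sink, and the last block has no other output. Edges whose head does not exist are omitted. An edge from height $h$ to height $h'<h$ writes a letter in each of the rows $h'+1,\dots,h$. Thus a path to the sink fills a column from the bottom up.

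In the three basic blocks, the $0$-edge at input $h\geq 1$ goes to output $h$. The $1$-edge at input $h$
\begin{itemize}
\item goes to output $h-1$ and writes $z$, in the block $\mathsf S(z)$;
\item goes to {\em input} $h-1$ and writes $z$, in the block $\mathsf R(z)$;
\item goes to {\em input} $h-2$ and writes a domino $\bullet\bullet$, in the block $\mathsf D$.
\end{itemize}
We derive three more blocks from these.
\begin{itemize}
\item $\mathsf C_k$ is $\mathsf S(\bar k)\,\mathsf S(k)$, with inputs of height $\le k$ and outputs of height $\le k-1$.
\item $\mathsf C'_k$ is $\mathsf C_k$ with the edges leaving input $k$ replaced by a binary tree with three forks, each of height $k$ and degree $2$. The branches $00$ and $01$ go to output $k-1$ and write $k$ and $\bar k$. The branches $10$ and $11$ go to output $k-2$ and write dominoes $\circ_k\circ_k$ and $\bullet_k\bullet_k$.
\item $\mathsf R'(z)$ is $\mathsf R(z)$, except that input $n$ has degree $2$ and its $1$-edge goes to a new fork of height $n$ and degree $2$. The $0$- and $1$-edges of this fork go to input $n-1$ and write $z$ and $z'$.
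\end{itemize}
The networks $\net$ are
\begin{align*}
\net(A_{n-1}^{(1)})&=\mathsf S(n)\cdots\mathsf S(1),&
\net(D_n^{(1)})&=\mathsf S(\bar1)\cdots\mathsf S(\bar n)\,\mathsf D\,\mathsf S(n)\cdots\mathsf S(1),\\
\net(C_n^{(1)})&=\mathsf C_n\cdots\mathsf C_1,&
\net(A_{2n-1}^{(2)})&=\mathsf C'_n\cdots\mathsf C'_1,\\
\net(A_{2n}^{(2)})&=\mathsf R(\star)\,\net(C_n^{(1)}),&
\net(A_{2n}^{(2)\dagger})&=\mathsf R(\infty)\,\net(C_n^{(1)}),\\
\net(D_{n+1}^{(2)})&=\mathsf R(\infty)\,\net(A_{2n}^{(2)}),&
\net(B_n^{(1)})&=\mathsf R'(\infty)\,\net(A_{2n-1}^{(2)}).
\end{align*}
The columns of type $C_n^{(1)}$ are King's \cite{King}, and the letter $\infty$ plays the same role as in Sundaram's tableaux \cite{Sun}. A column of type $D$, read downwards, has increasing entries from $1<\dots<n$, then some dominoes, then increasing entries from $\bar n<\dots<\bar 1$.

A dominant weight $\lambda$ determines a sequence of vertices, its {\em sources}.
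\begin{itemize}
\item Outside type $D$, if $\lambda$ is a partition, they are the inputs of heights $\lambda'_1,\lambda'_2,\dots$ of the first block.
\item Let $R=B_n$ and $\lambda=\mu+(\frac12,\dots,\frac12)$ with $\mu$ a partition. The sources of $\mu$ are preceded by one {\em spin source}. It heads a separate chain of $n$ double edges, which we attach to the sink. The $k$th $1$-edge of this chain writes $k$.
\item In type $D$, let $\lambda=\sum m_i\omega_i$. First come the {\em spin sources}: $m_n$ copies of input $n$ of $\mathsf D$, and $m_{n-1}$ copies of input $n-1$ of $\mathsf D$. They are followed by $m_r$ copies of input $r$ of the first block, for $r=n-2,\dots,1$.
\end{itemize}

\subsection{Patterns}
A {\em pattern} of shape $\lambda$ is a flow of nonnegative integers on the edges of $\net$ such that, at each vertex other than the sink, outflow minus inflow is the number of sources there. Let $\GT(\lambda)$ be the set of patterns. For $T\in\GT(\lambda)$, let $T_{p0},T_{p1}$ be the flows leaving the fork $p$, and let $T(z,h)$ be the number of letters $z$ that $T$ writes in row $h$. The monomial $x^T$ has a factor $x_k$ for each letter $k$, a factor $x_k^{-1}$ for each $\bar k$, and a factor $(x_1\cdots x_n)^{-1/2}$ for each spin source.

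The {\em offset} of a pattern of type $D$ is
\begin{equation}\label{eq:offD}
\off(T)=\sum_{k,h}T(k,h)\,T(\bar k,\,h+n-1-k).
\end{equation}
In the other types $\off(T)$ is a sum over the blocks.
\begin{itemize}
\item $\mathsf S(z)$ and $\mathsf C_k$ contribute $0$.
\item $\mathsf C'_k$ contributes $T(\bullet_k,k)+\big(T(\circ_k,k)+T(\bullet_k,k)\big)u_k$, where $u_k$ is the flow on the $0$-edge of height $k-1$ in $\mathsf S(k)$.
\item $\mathsf R(z)$ and $\mathsf R'(z)$ contribute $T(z',n)+\sum_h\big(\binom{t_h}2+\kappa t_h\big)$, where $t_h=T(z,h)+T(z',h)$. Here $\kappa=\frac12$ for $z=\star$, and $\kappa\in\{0,1\}$ is the number of spin sources for $z=\infty$.
\end{itemize}
The fermionic sum is
\begin{equation}\label{eq:ferm}
M_\lambda=\sum_{T\in\GT(\lambda)}x^T\wt_q(T),\qquad
\wt_q(T)=q^{\off(T)}\prod_{\text{forks }p}\qb[q^{d_p}]{T_{p0}+T_{p1}}{T_{p1}}.
\end{equation}
In type $A$, patterns are Gelfand-Tsetlin patterns, $T_{p1}$ and $T_{p0}$ are their NE and SE differences, and $W_\lambda=M_\lambda$ is the known fermionic formula \cite[VI, (7.13$'$)]{Mac}.

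\subsection{Partition overlaid patterns}
A {\em partition overlaid pattern} is a pair $(T,\Lambda)$, where $T\in\GT(\lambda)$ and $\Lambda$ assigns to each fork $p$ a partition $\Lambda_p$ inside a $T_{p1}\times T_{p0}$ rectangle. We denote their set by $\POP(\lambda)$ and put $|\Lambda|=\sum_pd_p|\Lambda_p|$. Then $M_\lambda$ is the sum of $x^Tq^{\off(T)+|\Lambda|}$ over $\POP(\lambda)$.

{\em Projection} is the map $\pr(T,\Lambda)=T$. {\em Box complementation}, denoted $\bcomp$, replaces each $\Lambda_p$ by its complement in its rectangle. It sends $|\Lambda|$ to $\area(T)-|\Lambda|$, where $\area(T)=\sum_pd_pT_{p0}T_{p1}$.

Let $\net^\dag$ be $\net$ without its first block. For a partition $\mu$, give $\net^\dag$ the spin sources of $\lambda$ followed by the inputs of heights $\mu'_1,\mu'_2,\dots$, and let $\POP^\dag(\mu)$ be the resulting set of overlaid patterns. {\em Branching} is the map $\br:\POP(\lambda)\to\bigsqcup_\mu\POP^\dag(\mu)$ that restricts $T$ and $\Lambda$ to $\net^\dag$.

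\section{Column strict fillings}
A {\em column strict filling} of shape $\lambda$ is a sequence $F=(C_1,C_2,\dots)$ of paths in $\net$, called its columns, where $C_j$ runs from the $j$th source to the sink. We keep the type $A$ name, although auxiliary letters may repeat in a column. Let $\CSF(\lambda)$ be the set of these fillings, and define $\CSF^\dag(\mu)$ likewise.

\subsection{Projection: rowsort}
Let $\rsort(F)\in\GT(\lambda)$ be the flow that counts the columns through each edge, and put $x^F=x^{\rsort(F)}$. On the blocks, this flow determines and is determined by the multiset of letters in each row.

\subsection{The statistics inv and quinv}
Consider triples $(j,j',p)$ with $j<j'$ such that $C_j$ and $C_{j'}$ both visit the fork $p$ and leave it by different edges. This is an {\em inv-triple} if $C_j$ takes the $1$-edge, and a {\em quinv-triple} otherwise. For $v\in\{\inv,\quinv\}$, put
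\[v(F)=\off(\rsort F)+\sum_{v\text{-triples }(j,j',p)}d_p.\]
In type $A$, a column takes the $1$-edge at input $h$ of $\mathsf S(z)$ when its entry in row $h$ is $z$. It takes the $0$-edge when that entry is less than $z$ and the entry below it, if any, exceeds $z$. So we recover the refinv- and quinv-triples of \cite{BRV}, and by \cite[Proposition 3]{BRV} the usual statistics.

\subsection{Branching: delete-and-splice}
To {\em splice} two adjacent columns, find the first vertex they share, possibly the sink, and exchange the parts that precede it. This exchanges their starting points. Given $F\in\CSF(\lambda)$, delete the part of each column lying in the first block and discard the empty columns. Then splice adjacent non-spin columns until their lengths weakly decrease. We call the result $\dsplice(F)$. We show in \S\ref{sec:bij} that it does not depend on the splices chosen. In type $A$ it is the map of \cite{BRV}, since the splice there also exchanges the shortest possible bottom parts of two columns.

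\section{The main theorem}
\begin{thm}\label{thm:main}
In every nonexceptional affine type and for every dominant weight $\lambda$, there are bijections $\psi_{\inv},\psi_{\quinv}:\CSF(\lambda)\to\POP(\lambda)$ such that the following hold for $v\in\{\inv,\quinv\}$.
\begin{enumerate}
\item If $\psi_v(F)=(T,\Lambda)$, then $x^F=x^T$ and $v(F)=\off(T)+|\Lambda|$.
\item We have $\pr\circ\,\psi_v=\rsort$. With $\psi_v$ defined on $\net^\dag$ by the same rule, this diagram commutes:
\[\begin{tikzcd}
\CSF(\lambda)\arrow[r,"\psi_v"]\arrow[d,"\dsplice"']&\POP(\lambda)\arrow[d,"\br"]\\
\bigsqcup_\mu\CSF^\dag(\mu)\arrow[r,"\psi_v"]&\bigsqcup_\mu\POP^\dag(\mu)
\end{tikzcd}\]
\item $\psi_{\quinv}=\bcomp\circ\,\psi_{\inv}$.
\item The three models compute the $q$-Whittaker polynomial:
\[W_\lambda=\sum_{F\in\CSF(\lambda)}x^Fq^{v(F)}=\sum_{T\in\GT(\lambda)}x^T\wt_q(T).\]
\end{enumerate}
\end{thm}

The case $A_{n-1}^{(1)}$ is \cite[Theorem 1]{BRV}. The two corollaries drawn there now follow in every nonexceptional type.

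\begin{corollary}\label{cor:fibre}
On the fiber $\rsort^{-1}(T)$, both $\inv$ and $\quinv$ have generating function $\wt_q(T)$, and $\inv+\quinv=2\off(T)+\area(T)$.
\end{corollary}

\begin{corollary}
The map $\psi_{\inv}^{-1}\circ\psi_{\quinv}$ is an involution of $\CSF(\lambda)$ that preserves $\rsort$ and interchanges $\inv$ and $\quinv$.
\end{corollary}

\begin{example}
Take type $D_4^{(1)}$ and $\lambda=2\omega_2$. The patterns with $x^T=1$, listed by their two rows, are as follows. Here $1\le k\le4$ and $1\le i<j\le 4$.
\[\begin{array}{c|c|l}
\text{row }1&\text{row }2&\wt_q(T)\\ \hline
\bullet\ \bullet&\bullet\ \bullet&1\\
k\ \bullet&\bullet\ \bar k&q^{\one(k=2)}(1+q)\\
k\ k&\bar k\ \bar k&q^{4\cdot\one(k=2)}\\
i\ j&\bar j\ \bar i&q^{\one(i=2)+\one(j=2)}(1+q)^2\\
i\ \bar j&j\ \bar i&q^{\one(i=2)+\one(j=4)}(1+q)
\end{array}\]
So the constant term of $W_\lambda$ is $12+18q+14q^2+4q^3+q^4$.
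\end{example}

\section{Construction of the bijections}\label{sec:bij}
For a filling $F$ and a fork $p$, list the columns through $p$ from left to right, and record the label of the edge each one takes. Call this binary word $\mathbf w_p(F)$.

\begin{lemma}\label{lem:words}
For any network and any sequence of sources, the map $F\mapsto(\rsort(F),(\mathbf w_p(F))_p)$ is a bijection onto the pairs $(T,(\mathbf w_p))$ in which $T$ is a pattern and $\mathbf w_p$ has $T_{p0}$ zeros and $T_{p1}$ ones.
\end{lemma}
\begin{proof}
Given such a pair, visit the vertices in a topological order. On reaching $p$ we know which columns pass through it. By conservation of flow, their number is the outflow of $p$. At a fork, $\mathbf w_p$ tells each of them how to continue. This builds the unique preimage.
\end{proof}

Put $\psi_v(F)=(\rsort(F),\Lambda)$, where $\Lambda_p$ has one part for each $1$ in $\mathbf w_p(F)$. That part counts the zeros to its right if $v=\inv$, and the zeros to its left if $v=\quinv$. Both rules are bijections from binary words to partitions in the rectangle, and they give complementary partitions. With Lemma~\ref{lem:words}, this proves bijectivity, parts (1) and (3), and the first claim of (2).

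A splice preserves the flow. It also preserves every word $\mathbf w_p$, because a vertex on an exchanged part lies on only one of the two columns, and these columns are adjacent. So $\dsplice(F)$ has the same flow and words on $\net^\dag$ as $F$. By Lemma~\ref{lem:words} it is well defined, and the diagram in (2) commutes.

It remains to prove that $W_\lambda=M_\lambda$ outside type $A$. This occupies the next two sections.

\section{Proof of the fermionic formula outside type $D$}
\subsection{A generating series}
Let $P_\lambda$ be the type $A$ $q$-Whittaker symmetric function, and put $Q_\lambda=P_\lambda/\prod_i(q)_{\lambda_i-\lambda_{i+1}}$. From \cite[VI, \S\S4--7]{Mac} we use the identities
\begin{gather*}
\sum_\lambda P_\lambda(x)Q_\lambda(y)=\prod_{i,j}\frac1{(x_iy_j)_\infty},\qquad
\frac{Q_\nu(y)}{\prod_j(cy_j)_\infty}=\sum_\lambda P_{\lambda/\nu}(c)Q_\lambda(y),\\
P_{\lambda/\nu}(c)=c^{|\lambda/\nu|}\prod_i\qb{\lambda_i-\lambda_{i+1}}{\lambda_i-\nu_i},\qquad
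Q_{\mu/\nu}(c)=\frac{c^{|\mu/\nu|}}{(q)_{\mu_1-\nu_1}}\prod_i\qb{\nu_i-\nu_{i+1}}{\mu_{i+1}-\nu_{i+1}}.
\end{gather*}
We also use the raising operator formula \cite[III, (2.15$'$) and VI, (5.1)]{Mac}. With $E(z)=\sum e_rz^r$, it says that $P_\lambda$ is the coefficient of $z^{\lambda'}$ in $\prod_jE(z_j)\prod_{j<k}\frac{1-z_k/z_j}{1-qz_k/z_j}$.

Fix $a,b\in(-1,1)$, and let $h_r$ ($r\in\mathbb Z$) be noncommuting letters. For $n\ge0$, let $K_n$ be the linear map that sends $h_{r_1}\cdots h_{r_m}$ to the coefficient of $z_1^{r_1}\cdots z_m^{r_m}$ in
\[\Phi=\prod_{j=1}^m\frac{(1-z_j^2)\prod_{i\le n}(1+x_i^{\pm}z_j)}{(1+az_j)(1+bz_j)}\ \prod_{j<k}\frac{1-z_kz_j^{\pm}}{1-qz_kz_j^{\pm}}.\]
Here we expand in nonnegative powers of the $z_j$ and of the $z_k/z_j$ with $j<k$. Put $h_\lambda=h_{\lambda'_1}h_{\lambda'_2}\cdots$ and $K_\lambda=K_n(h_\lambda)$. The following rules hold under $K_n$.
\begin{enumerate}
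\item[(K1)] Anywhere in a word, we have $h_rh_{r+1}=qh_{r+1}h_r$ and $h_{r-1}h_{r+1}=qh_{r+1}h_{r-1}+(q-1)h_r^2$.
\item[(K2)] A final $h_0$ may be deleted. A word ending in $h_r$ with $r<0$ vanishes.
\item[(K3)] At the start of a word, $h_{n+1}+(a+b)h_n+ab\,h_{n-1}=0$.
\item[(K4)] $K_n=K_{n-1}\circ\sigma_{x_n}\circ\sigma_{1/x_n}$, where $\sigma_x$ substitutes $h_r\mapsto h_r+xh_{r-1}$.
\end{enumerate}
Rules (K2) and (K4) are immediate. Rule (K1) holds because $(z_j-qz_{j+1})\Phi$ is antisymmetric in $z_j,z_{j+1}$. For (K3), view $z_1^{-n-1}(1+az_1)(1+bz_1)\Phi$ as a power series in $z_2,\dots,z_m$. Its coefficients are Laurent polynomials in $z_1$ that change sign under $z_1\mapsto z_1^{-1}$, so they have no constant term.

By (K1), (K2) and the $q$-binomial theorem, $\sigma_x(h_\lambda)$ reduces to $\sum_\nu P_{\lambda/\nu}(x)h_\nu$. This is the contribution of a block $\mathsf S$ to \eqref{eq:ferm}. The next lemma handles the longest columns.

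\begin{lemma}\label{lem:wall}
Put $\theta_i=(1-q^i)(1-abq^{i-1})$ and $N_i=\theta_1\cdots\theta_i$. Define the Al-Salam--Chihara polynomials $\phi_i(\xi)$ by $\phi_{-1}=0$, $\phi_0=1$ and $\phi_i=(\xi-(a+b)q^{i-1})\phi_{i-1}-\theta_{i-1}\phi_{i-2}$. Let $(\uu,\vv,\ww)=(h_{n+1},h_n,h_{n-1})$. Under $K_n$, at the start of a word,
\[(\uu+\xi\vv+\ww)^L=\sum_{i+j=L}\frac{N_L}{(q)_jN_i}\,\phi_i(\xi)\,\vv^i\ww^j.\]
\end{lemma}
\begin{proof}
Rule (K1) gives $\ww^j\uu=q^j\uu\ww^j-q^{j-1}(1-q^j)\vv^2\ww^{j-1}$. Using (K3), we get
\begin{multline*}
\vv^i\ww^j(\uu+\xi\vv+\ww)=q^j(\xi-(a+b)q^i)\vv^{i+1}\ww^j\\
+(1-abq^{2i+j})\vv^i\ww^{j+1}-q^{j-1}(1-q^j)\vv^{i+2}\ww^{j-1}.
\end{multline*}
Assume the formula for $L-1$. The coefficient of $\vv^i\ww^j$ in the $L$th power is then $N_{L-1}/((q)_jN_i)$ times
\[q^j\theta_i\big((\xi-(a+b)q^{i-1})\phi_{i-1}-\theta_{i-1}\phi_{i-2}\big)+(1-q^j)(1-abq^{2i+j-1})\phi_i.\]
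This equals $\theta_L\phi_i$, since $q^j\theta_i+(1-q^j)(1-abq^{2i+j-1})=\theta_{i+j}$.
\end{proof}

\subsection{Orthogonality}
For partitions $\lambda$ with at most $n$ parts, let $K^{abc}_\lambda$ be the monic orthogonal polynomials for the weight $\Delta$ given by \eqref{eq:abc}. These are degenerate Koornwinder polynomials. Cauchy identities and connection coefficients for general Koornwinder polynomials are in \cite{Rai}, and a dual lattice model with two boundary parameters is in \cite{WZ}. We prove directly what we need.

\begin{proposition}\label{prop:abc}
Let $n\geq2$ and $-1\le c<1$. Then $K^{ab0}_\lambda=K_\lambda$. Moreover, with $t_i=\lambda_i-\mu_i$,
\begin{equation}\label{eq:addc}
K^{abc}_\lambda=\sum_{\mu\subseteq\lambda}K^{ab0}_\mu\,\frac{(ab)_{\lambda_n}}{(ab)_{\mu_n}}\prod_{i=1}^n(-c)^{t_i}q^{\binom{t_i}2}\qb{\lambda_i-\mu_{i+1}}{t_i}.
\end{equation}
\end{proposition}
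\begin{proof}
Remove from $\Phi$ the factors involving $z_k/z_j$. What remains is symmetric in the $z_j$, so it is the image of $\prod_jE(z_j)$ under a linear functional on symmetric functions. By the raising operator formula, this functional sends $P_\lambda$ to $K_\lambda$ for every partition $\lambda$. In terms of power sums,
\[\log\Big(\prod_j(1-z_j^2)\prod_{j<k}\frac{1-z_jz_k}{1-qz_jz_k}\Big)=-\sum_{r\ge1}\frac{(1-q^r)p_r(z)^2+(1+q^r)p_{2r}(z)}{2r}.\]
The substitution $p_r(z)\mapsto(-1)^{r-1}p_r(y)/(1-q^r)$ turns $\prod_jE(z_j)$ into $\sum P_\lambda Q_\lambda(y)$. It therefore gives
\begin{equation}\label{eq:cauchy}
\sum_\lambda K_\lambda Q_\lambda(y)=\frac{\prod_{j<k}(y_jy_k)_\infty\prod_j(ay_j)_\infty(by_j)_\infty}{\prod_{i,j}(x_i^{\pm}y_j)_\infty}.
\end{equation}
Hence $K_\lambda$ is a unitriangular combination of the $P_\mu(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$ with $\mu\subseteq\lambda$. For $\ell(\lambda)\le n$, its leading term is thus $x^\lambda$.

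Gustafson's integral \cite{Gus} states that, for $|a_k|<1$,
\[\CT\frac{\prod_{i<j}(x_i^{\pm}x_j^{\pm})_\infty\prod_i(x_i^{\pm2})_\infty}{\prod_{i=1}^n\prod_{k=1}^{2n+2}(a_kx_i^{\pm})_\infty}=\frac{2^nn!\,(a_1\cdots a_{2n+2})_\infty}{(q)_\infty^n\prod_{k<l}(a_ka_l)_\infty}.\]
Take the parameters to be $a,b,y_1,\dots,y_n,y'_1,\dots,y'_n$. By \eqref{eq:cauchy}, for $c=0$ the series $\sum\CT(K_\lambda K_\mu\Delta)Q_\lambda(y)Q_\mu(y')$ is a constant multiple of
\[(ab\,y_1\cdots y_ny'_1\cdots y'_n)_\infty\sum_\nu P_\nu(y)Q_\nu(y').\]
This is diagonal in the basis $Q_\lambda(y)Q_\mu(y')$, since $y_1\cdots y_nP_\nu=P_{\nu+(1^n)}$. So $K^{ab0}_\lambda=K_\lambda$.

Next, adjoin a formal variable $c$ to the $y_j$ in \eqref{eq:cauchy} and divide by $\prod_j(cy_j)_\infty$. With $\Pi=(ac)_\infty(bc)_\infty/\prod_i(cx_i^{\pm})_\infty$, we obtain
\begin{equation}\label{eq:baxter}
\Pi K_\lambda=\sum_{\nu,\mu}P_{\lambda/\nu}(c)Q_{\mu/\nu}(c)K_\mu=\sum_\nu P_{\lambda/\nu}(c)\,K_n\big(\tau(h_\nu)g\big),
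\end{equation}
where $\tau$ substitutes $h_r\mapsto ch_{r+1}+h_r$ and $g=\sum_kc^kh_1^k/(q)_k$.

Let $\ell(\lambda)\le n$ and $L=\lambda_n$, and write $\lambda^-$ for $\lambda$ without its columns of length $n$. Then
\[\sum_\nu P_{\lambda/\nu}(c)h_\nu=(\vv+c\ww)^L\sum_\zeta P_{\lambda^-/\zeta}(c)h_\zeta,\qquad
\tau(\vv+c\ww)=c\big(\uu+(c+c^{-1})\vv+\ww\big).\]
Define polynomials $\gamma_j(c)$ recursively by
\[\frac{c^i\phi_i(c+c^{-1})}{N_i}=\sum_{j\le i}\frac{\gamma_j\,c^{2(i-j)}}{N_j\,(q)_{i-j}}.\]
By Lemma~\ref{lem:wall} and the $q$-binomial theorem, at the start of a word we have
\[\tau(\vv+c\ww)^L=\sum_j\frac{(ab)_L}{(ab)_j}\qb Lj c^{L-j}\,\gamma_j\,\vv^j\,\tau(\ww)^{L-j}.\]
So \eqref{eq:baxter} becomes $\Pi K_\lambda=\sum_\nu\Gamma_{\lambda\nu}G_\nu$, where
\[\Gamma_{\lambda\nu}=\frac{(ab)_{\lambda_n}}{(ab)_{\nu_n}}P_{\lambda/\nu}(c),\qquad G_\nu=\gamma_{\nu_n}K_n\big(h_n^{\nu_n}\tau(h_{\nu^-})g\big).\]
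The series $G_\nu$ involves only the $K_\mu$ with $\mu\supseteq\nu$ and $\ell(\mu)\le n$.

Put $K'=\Gamma^{-1}K$, so that $\Pi K'_\nu=G_\nu$. Up to a scalar, $\Pi$ is the ratio of the weights for $(a,b,c)$ and $(a,b,0)$. So for the former weight, $K'_\nu$ is orthogonal to every $K_\mu$ with $\mu$ lexicographically smaller than $\nu$. This holds as a power series identity in $c$, hence for $|c|<1$. It holds for $c=-1$ by dominated convergence, since $(x^2)_\infty$ has the factor $1+x$. Thus $K'=K^{abc}$.

Finally, the matrix $(P_{\lambda/\nu}(c))$ factors as $\Gamma_1\cdots\Gamma_n$, where $\Gamma_i$ has the entry $c^k\qb{\lambda_i-\lambda_{i+1}}k$ in position $(\lambda,\lambda-k\eps_i)$. By $q$-binomial inversion, $\Gamma_i^{-1}$ is obtained by replacing $c^k$ with $(-c)^kq^{\binom k2}$. Multiplying the inverses in the opposite order gives \eqref{eq:addc}.
\end{proof}

\subsection{The six families}
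In type $C_n^{(1)}$ we have $a=b=0$. By (K3), $K_{k-1}$ kills every word starting with $h_k$. So (K4) in rank $k$ is the contribution of $\mathsf C_k$ to \eqref{eq:ferm}, and $K_\lambda=M_\lambda$ by induction on the rank.

In type $A_{2n-1}^{(2)}$ we have $a+b=0$ and $ab=-q$. Apply (K4) in rank $k$. The $L$ columns of length $k$ give $(\uu+\xi\vv+\ww)^L$ with $\xi=x_k+x_k^{-1}$, which we expand by Lemma~\ref{lem:wall} in rank $k-1$. Now $\theta_i=1-q^{2i}$. The Rogers--Szeg\H o recurrence and Gauss's identity $(-q;q)_j=\sum_l\qb[q^2]jl q^l$ give
\[\phi_i(\xi)=\sum_l\qb[q^2]il x_k^{i-2l},\qquad \frac{N_L}{(q)_jN_i}=\qb[q^2]Lj\sum_l\qb[q^2]jl q^l.\]
These factors account for the three forks of the tree in $\mathsf C'_k$ and for the term $T(\bullet_k,k)$ of the offset. The shorter columns pass through $\mathsf S(\bar k)\mathsf S(k)$ and give a sorted word beginning with $\vv^{u_k}$. Moving $\ww^j$ past $\vv^{u_k}$ produces $q^{ju_k}$, the remaining term of the offset. Again $K_\lambda=M_\lambda$ by induction.

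In the other four types, first let $\lambda$ be a partition. The product in \eqref{eq:addc} with $c=-q^\kappa$ is the contribution of $\mathsf R(z)$, because the flow through its input $i$ is $\lambda_i-\mu_{i+1}$. This settles $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$, and then $D_{n+1}^{(2)}$, since \eqref{eq:abc} is symmetric in $a,b,c$. In type $B_n^{(1)}$ we have $ab=-q$, and
\[\frac{(-q)_{\lambda_n}}{(-q)_{\mu_n}}\qb{\lambda_n}{t_n}=\qb[q^2]{\lambda_n}{t_n}\sum_l\qb[q^2]{t_n}l q^l.\]
So \eqref{eq:addc} is the contribution of $\mathsf R'(\infty)$.

Lastly, let $R=B_n$ and $\lambda=\mu+(\frac12,\dots,\frac12)$. Every invariant polynomial with half-integer exponents is divisible by $\chi_s=\prod_i(x_i^{1/2}+x_i^{-1/2})$. Multiplying $\Delta$ by $\chi_s^2$ changes $c=-1$ into $c=-q$. Hence $W_\lambda=\chi_sK_\mu^{a,b,-q}$. The factor $\chi_s$ is the contribution of the spin column, and $c=-q$ corresponds to $\kappa=1$. So $W_\lambda=M_\lambda$ here too.

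\section{Proof of the fermionic formula in type $D$}
We write $M_\lambda$ as the value of a linear functional on a product in a noncommutative algebra. We then deduce a Pieri rule, and show that this rule identifies $M_\lambda$ with $W_\lambda$. The algebra is modelled on Nakajima's twisted product \cite{Nak}, applied to the two half-spin modules. In this section $q$ is an indeterminate, $\mathbb K=\mathbb Q(q^{1/2})$, and the letters $a,b,c$ are reused.

\subsection{An algebra of walks}
A {\em walk} is a sequence of integers $\pi=(\pi_0,\dots,\pi_n)$ whose steps $\pi_k-\pi_{k-1}$ are $0$ ({\em flat}) or $1$ ({\em up}). We identify it with its set of $n$ edges in the plane and put $x^\pi=\prod_kx_k^{1/2-\pi_k+\pi_{k-1}}$. For two walks, let $d_k=\pi'_k-\pi_k$ and
\begin{align*}
\spl(\pi,\pi')&=\#\{k:(d_{k-1},d_k)=(0,1)\},\\
\iota(\pi,\pi')&=\spl(\pi,\pi')-\one(d_n\text{ is positive and odd}).
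\end{align*}
Both are sums over pairs of edges. They therefore extend biadditively to the multisets of edges that are sums of walks. On the $\mathbb K$-span of these multisets, define two associative products and a linear functional by
\[[g]\circ[g']=q^{\spl(g,g')}[g+g'],\qquad [g][g']=q^{\iota(g,g')}[g+g'],\qquad\langle[g]\rangle=x^g.\]
Let $E(s,e)$ be the sum of the walks from $\pi_0=s$ to $\pi_n=e$. These elements satisfy a twisted form of the quantum matrix relations, as is usual for planar paths (cf.\ \cite{Cas}).

\begin{lemma}\label{lem:qm}
Let $s\le s'$, $a_e=E(s,e)$ and $b_e=E(s',e)$. For $e<f$, put $\epsilon=q^{\one(f-e\text{ even})}$. Then
\[a_eb_e=b_ea_e,\qquad b_ea_f=\epsilon\,a_fb_e,\qquad b_fa_e=q\epsilon^{-1}a_eb_f+(1-q)a_fb_e.\]
\end{lemma}
\begin{proof}
Take an ordered pair of walks that meet. Exchanging their parts before the first common vertex exchanges their origins and preserves $\spl$. Exchanging their parts after the last common vertex exchanges their ends. If the ends differ, $\spl$ is larger by one when the first walk has the smaller end. Neither operation changes the multiset of edges.

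Walks that do not meet have $\spl=0$, and all pairs in $U=a_f\circ b_e$ meet. Let $N$ be the sum over the non-meeting pairs in $a_e\circ b_f$. Then
\[a_e\circ b_e=b_e\circ a_e,\quad b_e\circ a_f=qU,\quad a_e\circ b_f=N+qU,\quad b_f\circ a_e=N+U.\]
Passing to the other product multiplies $b_e\circ a_f$ and $a_e\circ b_f$ by $\epsilon/q$ and leaves the rest unchanged.
\end{proof}

Write $[Y,Y']_q=YY'-qY'Y$, and for $s\le s'$ put
\[S^+_s=\sum_{e\text{ even}}E(s,e),\qquad S^-_s=\sum_{e\text{ odd}}E(s,e),\qquad Z_{ss'}=\sum_{\substack{e<f\\ f-e\text{ odd}}}E(s,f)E(s',e).\]

\begin{lemma}\label{lem:rel}
Let $s\le s'\le s''$, and let $\{S,\bar S\}=\{S^+,S^-\}$.
\begin{enumerate}
\item[(i)] $S_sS_{s'}=S_{s'}S_s$ and $[S_{s'},\bar S_s]_q=(1-q)Z_{ss'}$. In particular, $Z_{ss}=S^+_sS^-_s=S^-_sS^+_s$.
\item[(ii)] $S_{s'}$ commutes with $Z_{ss''}$, and $[S_{s''},Z_{ss'}]_q=(1-q)S_{s'}Z_{ss''}$.
\end{enumerate}
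The same holds if all the sums are restricted to ends greater than a fixed integer.
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:qm}, one pair of ends at a time. By (i), all the operators $[S_u,\cdot\,]_q$ and $[\,\cdot,S_u]_q$ commute with each other. Applying two of them in both orders to $\bar S_s$, $\bar S_{s'}$ and $\bar S_{s''}$ gives, in turn,
\[[S_{s'},Z_{ss''}]_q=[S_{s''},Z_{ss'}]_q=[Z_{s's''},S_s]_q=[Z_{ss''},S_{s'}]_q.\]
The equality of the outer terms says that $S_{s'}$ commutes with $Z_{ss''}$. The first equality then gives the rest of (ii).
\end{proof}

For $\lambda=\sum m_i\omega_i$, put $k_j=m_{n-1-j}$ and
\[X_\lambda=(S^+_0)^{m_n}(S^-_0)^{m_{n-1}}Z_{01}^{k_1}\cdots Z_{0,n-2}^{k_{n-2}}.\]
The factors commute by Lemma~\ref{lem:rel}.

\begin{proposition}\label{prop:XM}
$\langle X_\lambda\rangle=M_\lambda$.
\end{proposition}
\begin{proof}
Put $a_e=E(0,e)$ and $\eta_c=a_{c+1}+a_{c+3}+\cdots$. Then $S^+_0=\eta_{-1}$, $S^-_0=\eta_0$, and $\eta_c=0$ for $c\ge n$. With $b_f=E(j,f)$ we have $Z_{0j}=\sum_f\eta_fb_f$.

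By Lemma~\ref{lem:qm}, $b_f\eta_c=q^{\one(c-f\text{ odd})}\eta_cb_f$ for $f\le c$. By the restricted form of Lemma~\ref{lem:rel}(ii), $\sum_{f>c}\eta_fb_f$ commutes with $\eta_c$. For a multiset $C$, let $\eta_C$ be the product of the $\eta_c$, $c\in C$, in increasing order. Applying these two facts to the factors of $\eta_C$ from left to right gives
\[Z_{0j}\,\eta_C=\sum_fq^{\#\{c\in C:\ c-f\text{ positive and odd}\}}\,\eta_{C\cup\{f\}}\,b_f.\]
This power of $q$ converts the product of $b_f$ with walks ending at $C$ into the product $\circ$. Let $Z_{0j_1},\dots,Z_{0j_l}$ be the factors $Z$ of $X_\lambda$, in order. By induction on $l$,
\[X_\lambda=\sum_{f_1,\dots,f_l}\eta_C\cdot\big(E(j_1,f_1)\circ\dots\circ E(j_l,f_l)\big),\]
where $C$ consists of the $f_i\geq1$, together with $m_n$ copies of $-1$ and $m_{n-1}$ copies of $0$.

We now expand $\eta_C$. Two $\eta$'s whose indices have opposite parity commute, and $a_{c+1}\eta_f=q^{\one(f-c\text{ even})}\eta_fa_{c+1}$ for $f>c$. For $c=-1,0,\dots,n-1$ in turn, replace the leading power $\eta_c^N$ by
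\[\eta_c^N=\sum_k\qb Nk\eta_{c+2}^{N-k}a_{c+1}^k.\]
Then merge $\eta_{c+2}^{N-k}$ with the other factors $\eta_{c+2}$, and move $a_{c+1}^k$ past all the remaining $\eta$'s. This step chooses the flow at input $n-1-c$ of $\mathsf D$, with its $q$-binomial.

The result is a sum of products $a_{e_1}a_{e_2}\cdots$ with $e_1\ge e_2\ge\cdots$, and such a product equals $a_{e_1}\circ a_{e_2}\circ\cdots$. Each carries a factor $q$ for every pair $(i,i')$ with $f_{i'}-e_i$ positive and odd. This factor converts the one remaining product into $\circ$. So $X_\lambda$ is the sum, over the $f_i$ and the flows in $\mathsf D$, of the $q$-binomials of $\mathsf D$ times
\[a_{e_1}\circ a_{e_2}\circ\dots\circ E(j_1,f_1)\circ\dots\circ E(j_l,f_l).\]

Read a walk $\pi'$ from $j_i$ as a path through $\mathsf S(\bar1)\cdots\mathsf S(\bar n)$ that has height $n-1-\pi'_{k-1}$ on entering $\mathsf S(\bar k)$. Its $k$th step is up when it writes $\bar k$. Read a walk $\pi$ from $0$ backwards, as a path through $\mathsf S(n)\cdots\mathsf S(1)$ that has height $k-\pi_k$ on entering $\mathsf S(k)$. Its $k$th step is flat when it writes $k$. The total $x$-weight is then $x^T$. There are three kinds of pairs of walks.
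\begin{itemize}
\item For two walks of the first kind, $\spl$ counts their quinv-triples.
\item For two walks from $0$ we have $d_0=0\ge d_n$. So $\spl$ also equals the number of $k$ with $(d_{k-1},d_k)=(1,0)$, and these are their quinv-triples.
\item In the mixed case, $\spl(\pi,\pi')$ counts the $k$ for which $\pi$ writes $k$ in some row $h$ and $\pi'$ writes $\bar k$ in row $h+n-1-k$. These terms add up to \eqref{eq:offD}.
\end{itemize}
Lemma~\ref{lem:words}, applied to the two strings of blocks $\mathsf S$, turns the sums over quinv-triples into the remaining $q$-binomials of \eqref{eq:ferm}.
\end{proof}

\subsection{The Pieri rule}
Let $\chi=\sum_i(x_i+x_i^{-1})$.
\begin{proposition}\label{prop:pieri}
The family $G_\lambda=M_\lambda$ satisfies
\begin{equation}\label{eq:pieri}
\chi\,G_\lambda=\sum_{\nu\in\{\pm\eps_1,\dots,\pm\eps_n\}}G_{\lambda+\nu}\prod_{i:\,(\nu,\alpha_i)=-1}(1-q^{m_i}).
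\end{equation}
The coefficient of $G_{\lambda+\nu}$ vanishes when $\lambda+\nu$ is not dominant.
\end{proposition}
\begin{proof}
A {\em word} is a product of elements $S^+_t$ and $S^-_t$, and the subscripts $t$ are its {\em indices}. We expand each $Z_{ss'}$ into words by Lemma~\ref{lem:rel}(i).

The steps $0\to1$ of the sequence $(d_k)$ outnumber its steps $1\to0$ by $\one(d_n>0)-\one(d_0>0)$. Writing $\pi+1$ for the translate of $\pi$, we deduce
\[\iota(\pi,\pi')-\iota(\pi',\pi+1)=\one(d_n\text{ even})-\one(d_0>0).\]
So if all indices of the word $Y$ exceed $s$, then
\begin{equation}\label{eq:rot}
\begin{aligned}
\langle YZ_{s+1,s'+1}\rangle&=q^{\#\{\text{indices of }Y\text{ exceeding }s'\}}\langle Z_{ss'}Y\rangle,\\
\langle Y\bar S_{s+1}\rangle&=q^{\#\{\text{factors }\bar S\text{ of }Y\}}\langle S_sY\rangle.
\end{aligned}
\end{equation}

Put $u=s+n-1$, $V_s=Z_{s,u-1}$ and $I_s=Z_{su}$. Note that $Z_{st}=0$ for $t>u$. The element $I_s$ consists of the walk from $s$ with all steps up and the flat walk at $u$, and $\langle I_s\rangle=1$. For any walk $\pi$,
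\begin{equation}\label{eq:I}
\begin{aligned}
\iota(I_s,\pi)&=\one(\pi_0\le u<\pi_n)-\one(\pi_n>u)=-\one(\pi_0>u),\\
\iota(\pi,I_s)&=\one(\pi_0\ge s,\ \pi_n\le u)-\one(\pi_n\le u)=-\one(\pi_0<s).
\end{aligned}
\end{equation}
For a word $Y$, let $\partial_uY$ be the sum of the words obtained by lowering one index $u$ to $u-1$, each weighted by $q$ to the number of later indices equal to $u$. If all indices of $Y$ are at least $s$, then
\[YV_s-q^{\#\{\text{indices of }Y\text{ at least }u\}}V_sY=(1-q)(\partial_uY)I_s.\]
Indeed, move $V_s$ to the left by Lemma~\ref{lem:rel}(ii). It commutes with $S_t$ for $t<u$, it gains a factor $q$ for $t>u$, and $S_uV_s=qV_sS_u+(1-q)S_{u-1}I_s$. Then move each $I_s$ back to the right by \eqref{eq:I}.

Write $X=X_\lambda$. For $s<0$, this identity together with \eqref{eq:rot} and \eqref{eq:I} gives $\langle XV_s\rangle-\langle XV_{s+1}\rangle=(1-q)\langle\partial_uX\rangle$. For $s\ll0$ we have $\langle XV_s\rangle=\langle X\rangle\langle V_s\rangle=\chi M_\lambda$. Summing over $s<0$,
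\[\chi M_\lambda=M_{\lambda+\eps_1}+(1-q)\sum_{u=0}^{n-2}\langle\partial_uX\rangle.\]

For $j\ge1$ we have $\partial_jZ_{0j}=Z_{0,j-1}$ and $\partial_0Z_{0j}=Z_{-1,j}$. So the term $u=j\geq 1$ is $(1-q^{k_j})M_{\lambda+\eps_{n-j}}$. For $u=0$, note that $Z_{-1,j}$ commutes with $S_0^+$, $S_0^-$ and every $Z_{0i}$ with $i\le j$, and that
\[(S^+_0)^mS^-_{-1}=q^mS^-_{-1}(S^+_0)^m+(1-q^m)Z_{-1,0}(S^+_0)^{m-1}.\]
With $k=\sum_jk_j$, we obtain
\begin{align*}
(1-q)\partial_0X={}&\sum_{j=1}^{n-2}(1-q^{k_j})\,q^{k_{j+1}+\dots+k_{n-2}}\,Z_{-1,j}\,X_{\lambda-\omega_{n-1-j}}\\
&+(1-q^{m_n})\,q^{k+m_{n-1}}\,S^+_{-1}X_{\lambda-\omega_n}\\
&+(1-q^{m_{n-1}})\,q^{k+m_n}\,S^-_{-1}X_{\lambda-\omega_{n-1}}\\
&+(1-q^{m_n})(1-q^{m_{n-1}})\,q^k\,Z_{-1,0}\,X_{\lambda-\omega_{n-1}-\omega_n}.
\end{align*}
The powers of $q$ are exactly those in \eqref{eq:rot}. The four lines therefore give the terms $\nu=-\eps_{n-1-j}$, $-\eps_n$, $\eps_n$ and $-\eps_{n-1}$ of \eqref{eq:pieri}. For $j=n-2$, the factor $Z_{0,n-1}=I_0$ is dropped by \eqref{eq:I}.
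\end{proof}

The $W_\lambda$ also satisfy \eqref{eq:pieri}. Let $\rho=(n-1,\dots,1,0)$. In the Pieri rule for the minuscule weight $\eps_1$ \cite[\S5.3]{Mac2}, the monic Macdonald polynomial indexed by $\lambda+\nu$ has coefficient
\[\prod_{\alpha>0,\ (\nu,\alpha)=-1}\frac{(1-q^lt^{h-1})(1-q^{l-1}t^{h+1})}{(1-q^lt^h)(1-q^{l-1}t^h)},\qquad l=(\lambda,\alpha),\quad h=(\rho,\alpha).\]
At $t=0$ only the simple roots contribute, and we get \eqref{eq:pieri}.

\subsection{Uniqueness}
Let $\mathsf Q^+=\sum_i\mathbb N\alpha_i$, and let $\mathcal E$ be the $\mathbb K$-algebra spanned by the functions $\lambda\mapsto q^{(\lambda,\gamma)}$ with $\gamma\in\mathbb Z^n$. These functions are distinct characters of the monoid of dominant weights, so they are linearly independent. Call a family $(G_\lambda)$ {\em exponential} if $G_\lambda=\sum_{\beta\in\mathsf Q^+}g_\beta(\lambda)x^{\lambda-\beta}$ with every $g_\beta\in\mathcal E$.

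\begin{lemma}\label{lem:exp}
The families $(M_\lambda)$ and $(W_\lambda)$ are exponential.
\end{lemma}
\begin{proof}
By \S\ref{sec:bij}, $M_\lambda=\sum_Fx^Fq^{\quinv(F)}$. Call the column $(1,2,\dots,r)$ {\em highest}. It has weight $\omega_r$, and every other column of length $r$ has weight $\omega_r-\beta'$ with $0\neq\beta'\in\mathsf Q^+$. So for fixed $\beta$, the non-highest columns of a filling of weight $\lambda-\beta$ form one of finitely many sequences, independent of $\lambda$. Fix such a sequence, with $l_r$ columns of length $r$.

A highest column takes $0$-edges until it reaches input $r$ of $\mathsf S(r)$, after which its path is forced. So two highest columns form no triple. A highest and a non-highest column of the same length form exactly one, which is a quinv-triple when the highest column is on the left. The remaining triples and the offset contribute an integral affine function of the $m_r$, because columns of different lengths come in a fixed order and highest columns have no barred letters. Summing over the positions of the highest columns gives $q$ to this function times $\prod_r\qb{m_r}{l_r}$. This lies in $\mathcal E$, since $m_r=(\lambda,\alpha_r)$.

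The Macdonald polynomial $\sum_\beta c_\beta x^{\lambda-\beta}$ is an eigenfunction of the operator \cite{Mac2}
\[x^\mu\mapsto x^\mu\sum_{\nu=\pm\eps_i}q^{(\mu,\nu)}\prod_{\alpha:\,(\nu,\alpha)=1}\frac{1-tx^\alpha}{1-x^\alpha}.\]
As a series in the $x^{-\alpha_i}$, the product has coefficients in $\mathbb Z[t]$ and constant term $t^{n-1+(\rho,\nu)}$. Hence for $\beta\neq0$,
\[c_\beta\sum_\nu t^{n-1+(\rho,\nu)}q^{(\lambda,\nu)}\big(1-q^{-(\beta,\nu)}\big)\]
is a fixed $\mathcal E[t]$-linear combination of the $c_{\beta'}$ with $\beta'<\beta$. Let $i$ be the least index with $(\beta,\eps_i)\ne0$. Then $i<n$, since $\beta\in\mathsf Q^+$. The lowest term in $t$ of the displayed sum is $t^{i-1}q^{-\lambda_i}(1-q^{(\beta,\eps_i)})$, whose coefficient is a unit of $\mathcal E$. By induction $c_\beta\in\mathcal E((t))$. Taking the coefficient of $t^0$ proves the claim for $W_\lambda$.
\end{proof}

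For $G=M$ or $G=W$, Lemma~\ref{lem:exp} lets us write
\[G_\lambda=x^\lambda\sum_\gamma q^{(\lambda,\gamma)}G^\gamma,\qquad G^\gamma\in\mathbb K[[x^{-\alpha_1},\dots,x^{-\alpha_n}]].\]
We claim that $G^\gamma=0$ when $(\rho,\gamma)<0$. Otherwise such a $\gamma$ occurs in some $g_\beta$. Choose a dominant $\lambda^0$, in a direction close to $\rho$, that takes distinct values on the finitely many $\gamma$ occurring in $g_\beta$. Then $g_\beta(N\lambda^0)$ has a pole at $q=0$ for large $N$. This is impossible, since the coefficients of $M_\lambda$ and of the graded character $W_\lambda$ are polynomials in $q$.

Compare the coefficients of $q^{(\lambda,\gamma)}$ in \eqref{eq:pieri}. This expresses
\[G^\gamma\sum_\nu x^\nu\big(1-q^{(\nu,\gamma)}\big)\]
as a linear combination of the $G^{\gamma'}$ with $(\rho,\gamma')<(\rho,\gamma)$, with coefficients that do not depend on $G$. The sum over $\nu$ is nonzero for $\gamma\ne0$. The series $W^0$ has constant term $1$, so we may put $\Theta=M^0/W^0$. Induction on $(\rho,\gamma)$ now gives $M^\gamma=\Theta W^\gamma$ for every $\gamma$. So $M_\lambda=\Theta W_\lambda$ for every $\lambda$, and the case $\lambda=0$ shows that $\Theta=1$. This completes the proof of Theorem~\ref{thm:main}.\qed

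\section{Concluding remarks}\label{sec:end}
In types $A_{n-1}^{(1)}$, $C_n^{(1)}$ and $A_{2n-1}^{(2)}$, branching lowers the rank by one. In the four types whose network begins with $\mathsf R$ or $\mathsf R'$, it passes to another type of the same rank. In type $D$ it removes the letter $\bar1$. One cannot ask for a positive rule that lowers the rank in type $D$.

\begin{proposition}
Let $n\ge4$ and $\lambda=\omega_{n-1}+\omega_n$ in type $D_n^{(1)}$. Expand $W_\lambda|_{x_n=1}$ in the polynomials $W_\mu$ of type $D_{n-1}^{(1)}$. Then the coefficient for $\mu=(1^{n-3},0,0)$ does not lie in $\mathbb N[q]$.
\end{proposition}
\begin{proof}
By unitriangularity, the coefficient is a polynomial in $q$. At $q=0$, $W_\lambda$ is the character of $\bigwedge^{n-1}\mathbb C^{2n}$, so the coefficient is $1$. At $q=1$, Theorem~\ref{thm:main} gives $W_{\zeta+\zeta'}=W_\zeta W_{\zeta'}$. So $W_\lambda$ restricts to the square of the sum of the two half-spin characters of $D_{n-1}$, and the coefficient is $0$.
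\end{proof}

Similarly, in type $B_n^{(1)}$ with $n\ge3$, formula \eqref{eq:addc} and rule (K4) show that the rank $n-1$ polynomial $W_{(1^{n-2})}$ occurs in $W_{(1^{n-1})}$ with coefficient $x_n+x_n^{-1}-q$.

We do not know whether the exceptional affine types admit networks with quadratic offsets that compute $W_\lambda$. By \S\ref{sec:bij}, any such network would give the rest of Theorem~\ref{thm:main} for that type.

\end{document}
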